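# Quantum Zeno loss rates of interacting lattice bosons beyond mean-field theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Removing atoms from one site of an optical lattice probes the surrounding many-body state. For the extended Bose–Hubbard model the resulting loss rate is known within the Gutzwiller approximation. Here we treat the full master equation. For soft-core bosons in any dimension and any phase, we prove that the rate at strong dissipation $\Gamma$ is $4J^2/\Gamma$ times the one-body density matrix summed over the neighbours of the lossy site. The error is independent of the system size and remains small up to times of order $\Gamma\ln\Gamma$. For the infinite hard-core chain at half filling we also control the steady state. Its loss rate is bounded above and below by multiples of $\min(\Gamma,J^2/\Gamma)$, for every $\Gamma$ and every nearest-neighbour repulsion. Strong repulsion doubles the Zeno rate, although the mean-field formula then gives zero. Without this repulsion we find the Zeno coefficient at every filling and show that corrections to mean-field theory take both signs.

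## I. Introduction

A focused electron beam can expel atoms from a chosen region of an ultracold gas. When the beam is strong, increasing its intensity lowers the number of atoms lost per unit time [1]. This is a many-body form of the quantum Zeno effect. To use it as a probe, one has to know which property of the gas sets the remaining loss.

Vidanović, Cocks and Hofstetter [2] addressed this question for the extended Bose–Hubbard model on the square lattice. Within the Gutzwiller approximation they found, to leading order in $1/\Gamma$,

$$\frac{dN}{dt}\approx\frac{4J^2}{\Gamma}\,z^2|\phi^{\rm imp}|^2 .\tag{1}$$

Here $z$ is the coordination number and $\phi^{\rm imp}$ is the condensate amplitude next to a vacancy. They concluded that nearest-neighbour repulsion enhances the loss in the superfluid and suppresses it deep in the supersolid. They also conjectured that the exact rate involves the neighbouring particle density and is therefore larger than (1).

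Localised loss has been studied further by mean-field and DMRG simulations [3–5], and for fermions by scattering theory and the renormalisation group [6]. Perturbative elimination of the lossy site gives an effective master equation [7–9], which suggests the correct replacement for (1). Carlen, Huse and Lebowitz [10] proved such equations for finite-dimensional systems. Their constants depend on $\|H\|$, which grows with the volume and is infinite for soft-core bosons. General Zeno limits for unbounded generators are treated in [11,12]. Lemm and Möbus [13] obtained a volume-independent adiabatic limit when multiphoton dissipation acts on every site. With a single lossy site, dissipation does not limit the occupations elsewhere. Furthermore, finite-time estimates do not exclude that the loss eventually stops because the neighbourhood empties or becomes dark.

In this paper we address both difficulties. We first prove the effective equation and the corresponding loss rate for the model of [2], uniformly in the volume. We then prove a two-sided Zeno law in the steady state of the infinite interacting hard-core chain. We know of no earlier proof that this steady loss is nonzero. The argument uses conservation of the energy current, which Doyon [14] employed to bound ballistic currents in closed systems. Our additional step is to convert the associated pressure into an observable next to the lossy site.

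Sec. II defines the model. Sec. III collects properties of the Hamiltonian. Sec. IV states and derives the results on continuous loss, and Sec. V summarises them.

## II. Model and method

On a finite lattice with at most $z$ neighbours per site, let

$$H=-J\sum_{\langle ij\rangle}(a_i^\dagger a_j+{\rm h.c.})+\frac U2\sum_i n_i(n_i-1)-\mu\sum_i n_i+W\sum_{\langle ij\rangle}n_in_j ,$$

with $U>0$, $W\ge0$ and ground-state energy $E_0$. We set $J=1$ from now on. For the lossy site $l$ we write

$$a=a_l,\qquad B=\sum_{j\sim l}a_j,\qquad m=\sum_{j\sim l}n_j .$$

Then $H=H'+V$, where $H'$ describes the lattice without $l$ and

$$V=-(a^\dagger B+B^\dagger a)+\tfrac U2n_l(n_l-1)+(Wm-\mu)n_l .$$

The state obeys

$$\dot\rho=-i[H,\rho]+\Gamma\,\mathcal D_a\rho,\qquad \mathcal D_a\rho=a\rho a^\dagger-\tfrac12\{a^\dagger a,\rho\}.$$

Observables evolve with $\mathcal L=i[H,\cdot]+\Gamma\mathcal D_a^*$. For any jump operator $a$,

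$$\mathcal D_a^*(XY)=(\mathcal D_a^*X)Y+X\mathcal D_a^*Y+[a^\dagger,X][Y,a].\tag{2}$$

With $N(t)$ the number of expelled particles, we define

$$I=\frac{dN}{dt}=\Gamma\langle n_l\rangle,\qquad \gamma=\frac4\Gamma,\qquad b=\langle B^\dagger B\rangle .$$

The particle and energy balances are

$$\mathcal Ln_l=\mathcal J-\Gamma n_l,\qquad \mathcal J=i(a^\dagger B-B^\dagger a),\tag{3}$$

$$\mathcal LH=\Gamma\left[\tfrac12(a^\dagger B+B^\dagger a)-Un_l(n_l-1)-(Wm-\mu)n_l\right].\tag{4}$$

Formal adiabatic elimination sets $R=a-2iB/\Gamma$ to zero. Expanding $R^\dagger R$ and using (3) gives instead the exact relation

$$I+\frac2\Gamma\dot I=\gamma b-\Gamma\langle R^\dagger R\rangle .\tag{5}$$

Equations (3)–(5) also hold for hard-core bosons, with the $U$ term omitted.

We consider initial states of bounded particle number with $\langle(H-E_0)^2\rangle\le C_0$. This includes every ground state. Loss never raises the particle number, so no domain questions arise. The letters $C$, $c$ and $\Gamma_0$ denote positive constants that depend only on $z,U,W,\mu,C_0$. They never depend on the lattice size, the particle number, $\Gamma$ or $t$.

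## III. Without dissipation

### A. Local densities and the vacancy quench

Let $K=H-E_0+1$. We first show that, in every state and on every site,

$$\langle n_j^4\rangle\le C\langle K^2\rangle .\tag{6}$$

The Hamiltonian with site $j$ deleted is at least $E_0$, since its states are states of the full lattice with $j$ empty. Using $W\ge0$ and $a_j^\dagger a_k+{\rm h.c.}\le n_j+n_k$, we obtain

$$K\ge1+\tfrac U2n_j^2-Cn_j-\sum_{k\sim j}n_k .$$

In a given state, choose $j$ to maximise $s=\langle n_j^2\rangle$. Then $\langle K\rangle\ge Us/2-C\sqrt s$. As $K\ge1$, this proves $n_j^2\le CK$ for all $j$. Consequently

$$n_j^4\le Cn_jKn_j=\tfrac C2\left(\{n_j^2,K\}-[n_j,[n_j,K]]\right).$$

The double commutator is the hopping term at $j$, which lies between $-CK$ and $CK$. Hence $\langle n_j^4\rangle\le C\langle n_j^4\rangle^{1/2}\langle K^2\rangle^{1/2}+C\langle K\rangle$, and (6) follows.

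The ground-state energy of $H'$ satisfies $E_0'\ge E_0$. For $j\ne l$, Eq. (6) therefore also holds with $K$ replaced by $K'=H'-E_0+1$.

Exponentially weighted occupations are a standard tool for lattice bosons; see, for example, [13]. We use

$$M=1+\sum_jw_jn_j,\qquad w_j=(2z)^{-{\rm dist}(j,l)},\qquad \sum_jw_j\le2 .$$

Let $X$ be a fixed polynomial of degree $k$ in the boson operators within distance three of $l$. For fixed $s$, and for $p=1,3$,

$$\|M^sXM^{-s-k/2}\|\le C,\qquad i[H,M^p]\le CM^p .\tag{7}$$

For the first bound, note that each monomial shifts the occupation numbers by a fixed amount. Its amplitude is at most $CM^{k/2}$, and it changes $M\ge1$ by at most $k$.

For the second, a hop across $\langle ij\rangle$ contributes a matrix element of modulus at most $C(w_in_i+w_jn_j)M^{p-1}$. A Hermitian matrix is bounded above by the diagonal matrix of its absolute row sums, and these sums are at most $CM^p$.

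By Minkowski's inequality, (6) and (7), our initial states satisfy $\langle M^4\rangle\le C$ and $\langle V^2\rangle\le C$. Thus they also satisfy $\langle K'^2\rangle\le C$.

The dark state $\psi_{\rm imp}$ of [2] is a ground state of $H'$ with $l$ empty. It is an admissible initial state. Indeed, evaluating $H'=H-V$ in a ground state of $H$ gives $E_0'-E_0\le C$, while (6) for $H'$ gives $\|V\psi_{\rm imp}\|\le C$.

Following [2], we also consider the quench that empties $l$ and cuts its links:

$$\rho_{\rm q}(t)=e^{-iH't}\,{\rm Tr}_l\rho(0)\,e^{iH't},\qquad b_{\rm q}(t)={\rm Tr}\,B^\dagger B\rho_{\rm q}(t).$$

It conserves $K'$, so $\langle M^4\rangle\le C$ at all times in this evolution.

### B. Energy current of the hard-core chain

Now take hard-core bosons on a ring of even length $L$, with $l=0$. Up to a constant,

$$H=\sum_xh_x-(\mu-W)\sum_xn_x,\qquad h_x=-\tau_x+\tfrac W4Z_xZ_{x+1},$$

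where $\tau_x=a_x^\dagger a_{x+1}+{\rm h.c.}$ and $Z_x=2n_x-1$.

#### 1. Conservation law

The energy current $q_x=i[h_{x-1},h_x]$ obeys $i[H,h_x]=q_x-q_{x+1}$. It is itself a conserved density [15], and we need its current explicitly.

Write $h_x=\sum_\alpha J_\alpha\sigma^\alpha_x\sigma^\alpha_{x+1}$, with $J_1=J_2=-1/2$ and $J_3=W/4$. The Pauli algebra gives

$$[h_{x-1},[h_{x-1},h_x]]=Y_x-8J_1J_2J_3\,\vec\sigma_{x-1}\!\cdot\vec\sigma_{x+1},$$

$$Y_x=4\sum_{\alpha\ne\beta}J_\alpha^2J_\beta\,\sigma_x^\beta\sigma_{x+1}^\beta=-\left(1+\tfrac{W^2}4\right)\tau_x+\tfrac W2Z_xZ_{x+1}.$$

Together with the mirror image of this relation, we obtain

$$i[H,q_x]=p_{x-1}-p_x,\qquad p_x=Y_x-[h_{x-1},[h_x,h_{x+1}]].\tag{8}$$

As in [14], we call $p_x$ the pressure. Its vacuum value is $W/2$.

#### 2. Energy cost of a current

Let $Q=\sum_{x=2}^{\ell}(q_x-q_{-x})$, with $L\ge4\ell$. Every state satisfies

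$$|\langle Q\rangle|\le C\sqrt{\ell\,\langle H-E_0\rangle}.\tag{9}$$

This is a quantitative form of the Bloch theorem for energy currents [16].

To prove it, write $Q=\sum g_xq_x$. Define $f_x$ by $f_0=0$ and $f_x-f_{x-1}=g_x$, which is consistent on the ring because $\sum g_x=0$. Then $F=\sum f_xh_x$ obeys $i[H,F]=Q$, and

$$i[F,Q]=\sum_xg_xf_x(p_{x-1}-p_x)+\sum_xg_x\sum_{y=x-2}^{x+1}(f_y-f_x)\,i[h_y,q_x].$$

The total variation of $g_xf_x$ is at most $4\ell$. Summation by parts therefore gives $\|[F,Q]\|\le C\ell$. By Taylor's theorem, for all real $s$,

$$0\le\langle e^{isF}(H-E_0)e^{-isF}\rangle\le\langle H-E_0\rangle-s\langle Q\rangle+C\ell s^2 .$$

Optimising over $s$ gives (9).

#### 3. Pressure on a vacancy

Let $A^\circ$ be the matrix element of $A$ in the empty state of site $0$. It is an operator on the other sites. For example, $h_0^\circ=-WZ_1/4$.

Put $\tilde q=i[h_0^\circ,h_1]$. In $(p_1+i[H,\tilde q])^\circ$ the terms containing $h_2$ cancel by the Jacobi identity. What remains is $Y_1-[h_0^\circ+h_1,[h_0^\circ,h_1]]$. The two commutators are

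$$[h_0^\circ,[h_0^\circ,h_1]]=-\tfrac{W^2}4\tau_1,\qquad [h_1,[h_0^\circ,h_1]]=\tfrac W2(Z_1-Z_2).$$

Therefore

$$\left(p_1+i[H,\tilde q]\right)^\circ=\tfrac W2-2G,\qquad G=Wn_1(1-n_2)+\tfrac12\tau_1 .\tag{10}$$

The norm of $G$ is $\Lambda=(W+\sqrt{W^2+1})/2$.

#### 4. Pressure of the half-filled ground state

At $\mu=W$ the ground state is unique and half filled [17]. We write its pressure for $L\to\infty$ as $W/2-2G_0$. This ground-state current has also been considered in [18]. We evaluate it from two published Bethe-ansatz results.

The first is the ground-state root density $\varrho$ [19]. Let $k(\lambda)$ be the momentum at rapidity $\lambda$. For $W=2\cos\eta<2$, with $\lambda\in\mathbb R$,

$$k'=\frac{2\sin\eta}{\cosh2\lambda-\cos\eta},\qquad \varrho=\frac1{2\eta\cosh(\pi\lambda/\eta)} .$$

For $W=2\cosh\eta>2$, with $|\lambda|\le\pi/2$,

$$k'=2\sum_{n\in\mathbb Z}e^{-|n|\eta+2in\lambda},\qquad \varrho=\sum_{n\in\mathbb Z}\frac{e^{2in\lambda}}{2\pi\cosh n\eta}.$$

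The one-particle energy is $e=-2\cos k-W=-\varsigma k'$, with $\varsigma=\sin\eta$ or $\sinh\eta$ respectively.

The second is the current formula of Borsi, Pozsgay and Pristyák [20, Eqs. (I.5) and (II.18)]. A local conserved charge with one-particle eigenvalue $q(\lambda)$ has mean current $\int q\,\varrho v_{\rm eff}\,d\lambda$, measured from the vacuum value. Here $\varrho v_{\rm eff}$ solves the same linear Bethe equation as $\varrho$, with the source $k'$ replaced by $e'$.

At half filling the roots cover the whole rapidity range, so this is a convolution equation and $\varrho v_{\rm eff}=-\varsigma\varrho'$. For the energy current, $q=e\,de/dk=\varsigma^2k''$. Thus $G_0=\frac12\varsigma^3\int k''\varrho'\,d\lambda$, and Parseval's identity gives

$$G_0=\begin{cases}\displaystyle4\sin^3\!\eta\int_0^\infty s^2\left(1-\frac{\tanh\eta s}{\tanh\pi s}\right)ds,&W<2,\\[3mm]\displaystyle8\sinh^3\!\eta\sum_{n\ge1}\frac{n^2}{e^{2n\eta}+1},&W>2.\end{cases}\tag{11}$$

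The case $W=2$ is the common limit $3\zeta(3)/2$. At $W=0$, Eq. (11) gives $4/(3\pi)$, the free-fermion value.

We need only two consequences:

$$G_0\ge0.74\,\Lambda\quad(W\ge0),\qquad G_0\ge W-1/W\quad(W\ge2).\tag{12}$$

For $W<2$ we have $\eta\le\pi/2$, so the bracket in (11) is at least $1/(2\cosh^2\eta s)$. Hence $G_0\ge(\pi^2/6)(\sin\eta/\eta)^3$. Put $\Delta=\cos\eta$. The inequality $(\sin s/s)^3\ge\cos s$, applied at $s=\eta/2$, yields $G_0\ge\pi^2(1+\Delta)^2/24$. On the other hand, for $0\le\Delta\le1$,

$$\Lambda=\Delta+\sqrt{\Delta^2+\tfrac14}\le\Delta+\tfrac23\Delta^2+\tfrac{13}{24}\le\tfrac59(1+\Delta)^2 .$$

The ratio $G_0/\Lambda$ is thus at least $3\pi^2/40>0.74$.

For $W\ge2$, use $(e^{2n\eta}+1)^{-1}\ge e^{-2n\eta}-e^{-4n\eta}$ and sum the series. This gives $G_0\ge W-(W^2-2)/W^3$, which is at least $W-1/W$ and at least $7W/8$. Since $\Lambda\le1.06W$ in this range, (12) follows.

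## IV. Continuous loss process

### A. Results

Let $\rho_{\rm eff}$ solve the effective equation of [7–9],

$$\dot\rho_{\rm eff}=-i[H',\rho_{\rm eff}]+\gamma\,\mathcal D_B\rho_{\rm eff},\qquad \rho_{\rm eff}(0)={\rm Tr}_l\rho(0),$$

and put $b_{\rm eff}={\rm Tr}\,B^\dagger B\rho_{\rm eff}$.

**Result 1 (soft-core bosons, any lattice).** For $\Gamma\ge\Gamma_0$ and all $t\ge0$,

$$\|{\rm Tr}_l\rho(t)-\rho_{\rm eff}(t)\|_1\le Ce^{Ct/\Gamma}/\Gamma .\tag{13}$$

For $t\ge12\ln\Gamma/\Gamma$,

$$\left|\frac I\gamma-b\right|\le\frac{Ce^{Ct/\Gamma}}\Gamma,\qquad \left|\frac I\gamma-b_{\rm eff}\right|\le\frac{Ce^{Ct/\Gamma}}{\Gamma^{3/4}} .\tag{14}$$

If in addition $t\le\Gamma$, then

$$\left|I/\gamma-b_{\rm q}\right|\le C\left[(1+t)/\Gamma\right]^{3/4}.\tag{15}$$

Finally, for $W>0$ and a ground state of $H$ as the initial state, all $\Gamma>0$ and $T>0$ satisfy

$$N(T)\le2\langle n_l\rangle_{t=0}+zT\left[\frac1W+\frac4\Gamma\left(1+\frac{|\mu|}W\right)\right].\tag{16}$$

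The errors in (13) and (14) vanish as $\Gamma\to\infty$ for $t\le c\Gamma\ln\Gamma$. This exceeds the time $1/\gamma$ on which individual atoms are lost. Equation (15) shows that for $t\ll\Gamma$ a calculation without dissipation suffices, as [2] found at the mean-field level.

If the system starts in $\psi_{\rm imp}$, then $b_{\rm q}$ is constant. With $\phi_j=\langle a_j\rangle$,

$$b_{\rm q}=\Big|\sum_{j\sim l}\phi_j\Big|^2+\sum_{i,j\sim l}\left(\langle a_i^\dagger a_j\rangle-\phi_i^*\phi_j\right).$$

The first term has the form (1), and the second is nonnegative. When the lattice without $l$ is connected, the Perron–Frobenius theorem gives $\langle a_i^\dagger a_j\rangle\ge0$. Then $b_{\rm q}\ge\sum_{j\sim l}\langle n_j\rangle$, with or without a condensate. This is the density dependence conjectured in [2].

For the hard-core chain we start in a ground state of definite particle number, which is translation and reflection invariant. We average local expectation values over $0\le t\le T$, and let first $L\to\infty$ and then $T\to\infty$, at fixed $\Gamma$. Any limit point $\omega$ is called a steady state, and $I_\infty=\Gamma\omega(n_0)$. The following statements hold for every such $\omega$.

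**Result 2 (interacting chain at half filling).** Let $\mu=W\ge0$. For every $\Gamma>0$,

$$c\min(\Gamma,1/\Gamma)\le I_\infty\le\min(\Gamma,8/\Gamma),\tag{17}$$

$$\max\left\{\frac1{35},\,2-\frac{11}{W^2}\right\}-\frac C{\sqrt\Gamma}\le\frac{I_\infty}\gamma\le2 .\tag{18}$$

**Result 3 (chain with $W=0$).** At filling $0<\nu<1$,

$$\lim_{\Gamma\to\infty}\frac{I_\infty}\gamma=2\nu-\frac{\sin2\pi\nu}\pi .\tag{19}$$

This exceeds the Gutzwiller coefficient in (1) for $\nu>1/2$. It is strictly smaller for $0.3\le\nu<1/2$.

At half filling the Zeno coefficient is therefore $1$ at $W=0$. It is larger for $W>\sqrt{11}$ and tends to the maximal value $2$ deep in the density-wave phase, where (1) vanishes.

### B. Derivation for general lattices

#### 1. Densities near the lossy site

Define

$$u=\langle K'^2\rangle,\qquad y=\langle a^\dagger M^3a\rangle,\qquad r=\langle R^\dagger MR\rangle .$$

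For $\Gamma\ge1$ all three are initially at most $C$. Since $a^\dagger M^3a=n_l(M-1)^3\ge n_l^4$, Eq. (6) for $K'$ gives

$$\langle M^4\rangle\le C(u+y).$$

Loss lowers $M$, so (7) implies $\mathcal LM^p\le CM^p$. If $[X,a]=0$, Eq. (2) then yields

$$\mathcal L(X^\dagger M^pX)\le CX^\dagger M^pX+\left(X^\dagger M^p\mathcal LX+{\rm h.c.}\right).\tag{20}$$

With $D=Un_l+Wm-\mu$ we have

$$\mathcal La=-\tfrac\Gamma2a+iB-iDa,\qquad \mathcal LR=-\tfrac\Gamma2R-iDa+\tfrac2\Gamma[H,B].$$

Take $X=a$ and $p=3$ in (20). The terms containing $D$ cancel, because $D$ commutes with $M$. The Cauchy–Schwarz inequality and (7) give

$$\dot y\le-(\Gamma-C)y+C\sqrt{y(u+y)} .$$

The dissipator does not act on $K'$, so $\dot u=\langle\{K',i[V,K']\}\rangle$. Here

$$i[V,K']=a^\dagger X_3+X_3^\dagger a+n_lX_2,$$

where $X_3=-i[B,K']$ has degree three and $X_2=iW[m,K']$ has degree two. We write $\{K',a^\dagger X_3\}=2a^\dagger X_3K'+a^\dagger[K',X_3]$, in which the last commutator has degree five. By (7),

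$$|\langle a^\dagger X_3K'\rangle|+|\langle K'n_lX_2\rangle|\le C\sqrt{yu},\qquad |\langle a^\dagger[K',X_3]\rangle|\le C\sqrt{y\langle M^2\rangle}.$$

Hence $\dot u\le C\sqrt{y(u+y)}$. For $\Gamma\ge\Gamma_0$, Young's inequality turns the two estimates into

$$\dot y\le-\frac\Gamma2y+\frac C\Gamma u,\qquad \dot u\le\frac\Gamma2y+\frac C\Gamma u .$$

The large terms cancel in the sum, so $u+y\le Ce^{Ct/\Gamma}$.

Next take $X=R$ and $p=1$ in (20). Since $[H,B]$ has degree three,

$$\dot r\le-\frac\Gamma2r+\frac C\Gamma\left(y+\frac{\langle M^4\rangle}{\Gamma^2}\right).$$

Integrating the inequalities for $y$ and $r$ gives

$$\langle M^4\rangle\le Ce^{Ct/\Gamma},\qquad y\le Ce^{-\Gamma t/2}+\frac{Ce^{Ct/\Gamma}}{\Gamma^2},\qquad r\le Ce^{-\Gamma t/4}+\frac{Ce^{Ct/\Gamma}}{\Gamma^4}.\tag{21}$$

#### 2. Effective loss rates

Put $\rho'={\rm Tr}_l\rho$ and $\xi={\rm Tr}_l(R\rho)$, so that ${\rm Tr}_l(a\rho)=2iB\rho'/\Gamma+\xi$. The partial trace of the master equation is exactly

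$$\dot\rho'=-i[H',\rho']+\gamma\mathcal D_B\rho'+i[B^\dagger,\xi]+i[B,\xi^\dagger]-iW[m,{\rm Tr}_l(a\rho a^\dagger)].$$

We apply $\|X\rho Y^\dagger\|_1^2\le\langle X^\dagger X\rangle\langle Y^\dagger Y\rangle$ to the last three terms. Their trace norm is at most $C\sqrt r\,(1+\sqrt b)+Cy$. By (21), the time integral of this bound is at most $Ce^{Ct/\Gamma}/\Gamma$. The effective evolution contracts the trace norm, so Duhamel's formula proves (13).

By (5), the difference $\delta I=I-\gamma b$ obeys

$$\delta I+\frac2\Gamma\frac{d\,\delta I}{dt}=-\Gamma\langle R^\dagger R\rangle-\frac{2\gamma}\Gamma\dot b .$$

The operator $[H,B^\dagger B]$ has degree four, so $|\dot b|\le C\langle M^2\rangle$. Integration with (21) gives

$$|\delta I|\le C\Gamma e^{-\Gamma t/4}+Ce^{Ct/\Gamma}/\Gamma^2 .$$

This proves the first bound in (14).

To compare $b$ with $b_{\rm eff}$ we need moments of $\rho_{\rm eff}$. Equation (2) gives

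$$\mathcal D_B^*(K'^2)=\{K',\mathcal D_B^*K'\}+[B^\dagger,K'][K',B].$$

Since $\mathcal D_B^*K'$ has degree four, (6) and (7) bound the expectation of the right side by $C\langle K'^2\rangle$. Thus $\langle M^4\rangle\le Ce^{Ct/\Gamma}$ also holds in $\rho_{\rm eff}$.

Suppose that two states differ by $\delta$ in trace norm and that both satisfy $\langle(B^\dagger B)^4\rangle\le A$. Cutting the spectrum of $B^\dagger B$ at $s$ shows that their values of $b$ differ by at most $s\delta+2A/s^3$. For $s=(A/\delta)^{1/4}$ this equals $3A^{1/4}\delta^{3/4}$. Combined with (13), this proves the second bound in (14).

Duhamel's formula also gives $\|\rho_{\rm eff}-\rho_{\rm q}\|_1\le\gamma\int_0^t\|\mathcal D_B\rho_{\rm q}\|_1\,dt'\le Ct/\Gamma$. The same cutoff argument then proves (15).

For (16), let a bar denote the average over $[0,T]$ and put $\zeta=\overline{\langle B^\dagger a\rangle}$. The energy cannot fall below its initial value $E_0$. Equation (4) therefore gives

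$$W\,\overline{\langle n_lm\rangle}\le{\rm Re}\,\zeta+\mu\overline{\langle n_l\rangle}.$$

Moreover, $BB^\dagger\le z(m+1)$ implies $|\zeta|^2\le z\overline{\langle n_l(m+1)\rangle}$. We combine the two inequalities and maximise over ${\rm Re}\,\zeta$. Since $\overline{\langle\mathcal J\rangle}=2\,{\rm Im}\,\zeta$, the result is

$$\overline{\langle\mathcal J\rangle}^{\,2}\le(z/W)^2+z\gamma(1+|\mu|/W)\,\bar I .$$

By (3), $\bar I\le\overline{\langle\mathcal J\rangle}+\langle n_l\rangle_{t=0}/T$. Solving the resulting quadratic inequality for $\bar I$ gives (16). This completes the proof of Result 1.

### C. Derivation for the steady state of the chain

#### 1. Pressure balance

A steady state satisfies $\omega(\mathcal LA)=0$ for every local $A$. Write $\epsilon=\omega(n_0)$ and $b=\omega(B^\dagger B)\le2$. The time average of (5) gives $I_\infty\le2\gamma$. This proves the upper bounds in (17) and (18), and shows that $\epsilon\le8/\Gamma^2$.

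By the Cauchy–Schwarz inequality,

$$|\omega(A)-\omega(A^\circ)|\le4\|A\|\sqrt\epsilon .\tag{22}$$

All error terms in this subsection and the next are uniform in $\Gamma>0$.

We have $\mathcal L\mathcal J=-\Gamma\mathcal J/2+i[H,\mathcal J]$ and $(i[H,\mathcal J])^\circ=2B^\dagger B$. Since $\omega(\mathcal J)=I_\infty$, it follows that

$$I_\infty/\gamma=b+O(\sqrt\epsilon).\tag{23}$$

Next let $S=a^\dagger B+B^\dagger a$. The commutator $[H,S]=[H+S,S]$ changes $n_0$, so $[H,S]^\circ=0$. Stationarity of $S$ gives $\Gamma\omega(S)=O(\sqrt\epsilon)$. Likewise $\mathcal J^\circ=0$ gives $\Gamma\epsilon=\omega(\mathcal J)=O(\sqrt\epsilon)$. By (4), the heating rate satisfies

$$\lim\frac{\langle H-E_0\rangle_T}T\le C\sqrt\epsilon ,\tag{24}$$

where the limit is taken along the sequence that defines $\omega$.

The operator $Q$ of (9) does not act on site $0$. Equation (8) and reflection symmetry give

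$$\frac{\langle Q\rangle_T-\langle Q\rangle_0}{2T}=\overline{\langle p_1\rangle}-\overline{\langle p_\ell\rangle}.\tag{25}$$

The Lieb–Robinson bound [21] states that $\|[e^{iHt}p_\ell e^{-iHt},a]\|\le Ce^{v_{\rm LR}t-\ell}$, with a velocity that depends only on the couplings in $H$. Choose $\ell=\lceil2v_{\rm LR}T\rceil$. By Duhamel's formula, $\langle p_\ell\rangle_t$ differs from its ground-state value by at most $C\Gamma Te^{-v_{\rm LR}T}$ for $t\le T$. This vanishes as $T\to\infty$.

By (9) and (24), the left side of (25) is $O(\epsilon^{1/4})$ in the same limit. Hence $\omega(p_1)=W/2-2G_0+O(\epsilon^{1/4})$.

Finally, $\omega(i[H,\tilde q])=\omega(\mathcal L\tilde q)=0$. Equations (10) and (22) now give

$$\omega(G)=G_0+O(\epsilon^{1/4}).\tag{26}$$

Whenever the lossy site is nearly empty, the bulk pressure thus fixes an observable on the two adjacent sites.

#### 2. Effective loss rates

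Equation (26) rules out depletion of the neighbouring sites. We must also rule out their occupation by the antisymmetric state $|{-}\rangle=(a_1^\dagger-a_{-1}^\dagger)|00\rangle/\sqrt2$, which $B$ annihilates.

On the sites $\pm1$ we have $B^\dagger B=2(1-P)$, where $P$ projects onto the span of $|00\rangle$ and $|{-}\rangle$. Let $X$ be the sum of $G$ and its mirror image, and let $d=|00\rangle\langle{-}|$. Then

$$PXP=\frac W2d^\dagger d\,(2-n_2-n_{-2})+\frac1{2\sqrt2}\left[d^\dagger(a_2-a_{-2})+{\rm h.c.}\right].$$

In the basis of empty, symmetric, antisymmetric and doubly occupied states of the sites $\pm2$, the nonzero blocks are

$$\begin{pmatrix}W&1/2\\1/2&0\end{pmatrix},\qquad \begin{pmatrix}W/2&-1/2\\-1/2&0\end{pmatrix},\qquad (W/2).$$

Thus $PXP\le\Lambda P$, whereas $\|X\|\le2\Lambda$.

Conditioning a state on $P$ changes it by at most $2\sqrt{1-\omega(P)}=\sqrt{2b}$ in trace norm, as one sees by purifying it. Therefore

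$$2\omega(G)=\omega(X)\le\Lambda\left(1+\sqrt{8b}\right).$$

With (12) and (26), this gives $b\ge0.48^2/8-C\epsilon^{1/4}$. By (23),

$$I_\infty/\gamma\ge\tfrac1{35}-C\epsilon^{1/4}.\tag{27}$$

If $C\epsilon^{1/4}\le1/70$, then $I_\infty\ge\gamma/70$. Otherwise $I_\infty=\Gamma\epsilon\ge\Gamma/(70C)^4$. This proves (17).

For $W\ge2$, put $v=1-\omega(n_1(1-n_2))$. Since $|\omega(\tau_1)|\le2\sqrt v$, we have $\omega(G)\le W(1-v)+\sqrt v$. The second bound in (12) and Eq. (26) imply

$$W^2v-W\sqrt v\le1+C\epsilon^{1/4},\qquad\text{so}\qquad W^2v\le\frac{3+\sqrt5}2+C\epsilon^{1/4}.$$

By reflection symmetry,

$$b\ge2\omega(n_1n_{-1})\ge2-4v\ge2-11/W^2-C\epsilon^{1/4}.$$

Together with (23), (27) and $\epsilon\le8/\Gamma^2$, this proves (18). For $W<2$ the second entry of the maximum is negative, and (27) suffices.

#### 3. Exact coefficient and comparison with mean-field theory

At $W=0$ the Hamiltonian is quadratic in Jordan–Wigner fermions. The master equation is not, because the jump operator carries a string [22]. We therefore use fermions on the right half only,

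$$c_x=a_x\prod_{0<y<x}(1-2n_y),\qquad c(f)=\sum_{x\ge1}f(x)^*c_x .$$

The dissipator does not act on them.

Let $\hat f$ be smooth and compactly supported either in $(0,\pi\nu)$ or in $(\pi\nu,\pi)$. For $x\ge1$ define

$$f_s(x)=\sqrt{2/\pi}\int_0^\pi\hat f(k)\,e^{-2is\cos k}\sin kx\,dk,\qquad A_s=c(f_s)^\dagger c(f_s).$$

Then $A_s$ is the Heisenberg evolution of $A_0$ in the decoupled half chain. Only the bond $(0,1)$ contributes to the derivative of $\langle A_{t-s}\rangle_s$ with respect to $s$. Since $[c_1,A_s]=f_s(1)c(f_s)$,

$$\left|\langle A_0\rangle_t-\langle A_t\rangle_0\right|\le2\|f_0\|\int_0^t|f_{t-s}(1)|\sqrt{\langle n_0\rangle_s}\,ds .$$

Equation (3) and $|\langle\mathcal J\rangle|\le\sqrt{8\langle n_0\rangle}$ give $\sqrt{\langle n_0\rangle_s}\le e^{-\Gamma s/2}+\sqrt8/\Gamma$. The phase of $f_s(1)$ has no stationary point on the support of $\hat f$, so $f_s(1)$ decays faster than any power of $s$. As $t\to\infty$, the right side is therefore at most $C_f/\Gamma$, with $C_f$ independent of $\Gamma$.

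Of the two exponentials in $\sin kx$, one produces a packet moving to $x>0$ and the other a packet moving to $x<0$. Up to an error that vanishes in norm, $f_t$ is thus a full-line packet with $|k|\in{\rm supp}\,\hat f$. In the initial Fermi sea, $\langle A_t\rangle_0$ tends to $0$ if this support lies above $\pi\nu$. It tends to $\|f_0\|^2$ if the support lies below $\pi\nu$.

Now split $a_1=c_<+c_>$ into its components below and above $\pi\nu$. We approximate each component by a smooth $\hat f$ and use $\|c(f)\|=\|f\|$. As $\Gamma\to\infty$, we obtain

$$\omega(c_>^\dagger c_>)\to0,\qquad \omega(c_<c_<^\dagger)\to0 .$$

Consequently

$$\omega(n_1)\to\frac2\pi\int_0^{\pi\nu}\sin^2k\,dk=\nu-\frac{\sin2\pi\nu}{2\pi}.$$

The interference term is $\omega(a_{-1}^\dagger a_1)=\omega(a_{-1}^\dagger c_>)+\omega(c_<a_{-1}^\dagger)$. It tends to zero by the Cauchy–Schwarz inequality. Reflection symmetry and (23) prove (19). The value coincides with the strong-loss limit for free fermions [6], so the string does not affect the leading order.

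It remains to compare with (1). In the Gutzwiller ground state of the half chain, write $\langle n_x\rangle=(1-\cos\theta_x)/2$ and $\phi_x=s_x/2$, where $s_x=\sin\theta_x\ge0$. The coefficient in (1) is $s_1^2\le1$. For $\nu>1/2$, the right side of (19) is larger than one.

For $\delta=1-2\nu>0$, minimising the Gutzwiller energy at bulk density $\nu$ gives

$$\cos\theta_x\,(s_{x-1}+s_{x+1})=2\delta s_x,\qquad s_0=0,\qquad s_\infty=\sqrt{1-\delta^2}.$$

At a maximum of $s_x$, this equation forces $\cos\theta_x\ge\delta$. Hence $s_x\le s_\infty$ everywhere, and the equation then shows that the sequence is concave. A nonnegative concave sequence on the half line is nondecreasing, so $s_2\ge s_1>0$. It follows that $\cos\theta_1\le2\delta$, that is,

$$s_1^2\ge1-4\delta^2 .$$

For $0<\delta\le0.4$, the exact coefficient satisfies

$$1-\delta-\frac{\sin\pi\delta}\pi\le1-\left(1+\frac2\pi\right)\delta<1-4\delta^2 .$$

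This completes the proof of Result 3.

## V. Conclusions

We have derived the Zeno loss rate of the extended Bose–Hubbard model from the full master equation, with errors that are uniform in the system size. The rate measures the one-body density matrix around the lossy site, and the Gutzwiller formula retains only its condensate part. This confirms the density dependence conjectured in [2]. The further expectation that the exact rate is larger does not hold on every lattice: in the hard-core chain the correction changes sign across half filling.

For the half-filled chain we have shown that the non-monotonic dependence on $\Gamma$ persists in the steady state at every repulsion. The pressure of the bulk prevents the surroundings of the lossy site from emptying or becoming dark. At strong repulsion it keeps both neighbours almost fully occupied, so density-wave order alone does not imply suppressed loss.

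The constant $1/35$ in (18) is not sharp, and we have not determined the exact coefficient at intermediate $W$. In two and three dimensions our only statement for arbitrarily long times is the upper bound (16). In particular, our results do not decide whether the suppression found in [2] for the two-dimensional supersolid survives in the exact steady state.
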